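\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Log canonical rings in positive characteristic]{On log canonical rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathrm A}
\newcommand{\cAb}{\mathrm A^{\mathrm{big}}}
\newcommand{\cB}{\mathrm B}
\newcommand{\cC}{\mathrm C}
\newcommand{\cCk}{\mathrm C^{\mathrm{klt}}}
\newcommand{\cD}{\mathrm D}
\newcommand{\cE}{\mathrm E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}

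\begin{document}

\begin{abstract}
Fujino and Gongyo proved, over $\mathbb C$, that finite generation of log canonical rings in dimension $n$ is equivalent to the existence of good minimal models in dimension at most $n-1$. We prove a version of their theorem in every positive characteristic, assuming log resolutions. Finite generation for $n$-dimensional log canonical pairs of log general type holds if and only if it holds for klt pairs of log general type and good minimal models exist in dimension at most $n-1$. Under the ACC for log canonical thresholds, it also reduces to the purely log terminal case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We study how the following conjectures over $k$ depend on one another. In the first four, $f\colon X\to U$ is a morphism of projective varieties and $\Delta$ is a $\Q$-divisor.

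\begin{conj}
If $(X,\Delta)$ is lc, then the $\cO_U$-algebra
$$R(X/U,\Delta)=\bigoplus_{m\geq0}f_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)$$
is finitely generated.
\end{conj}

\begin{conj}
If $(X,\Delta)$ is plt, $\lfloor\Delta\rfloor$ is a prime divisor, and $K_X+\Delta$ is big over $U$, then $R(X/U,\Delta)$ is finitely generated.
\end{conj}

\begin{conj}
If $(X,\Delta)$ is lc and $K_X+\Delta$ is pseudo-effective over $U$, then $(X,\Delta)$ has a good minimal model over $U$.
\end{conj}

\begin{conj}
If $(X,\Delta)$ is klt and $K_X+\Delta$ is big over $U$, then $R(X/U,\Delta)$ is finitely generated.
\end{conj}

\begin{conj}
Consider lc pairs of fixed dimension with coefficients in a fixed finite set. The log canonical thresholds of reduced $\Q$-Cartier divisors on such pairs satisfy the ascending chain condition.
\end{conj}

A subscript $n$ or $\leq n$ specifies the dimension of the pair. We write $\cAb$ for the case of Conjecture A in which $K_X+\Delta$ is big over $U$, and $\cCk$ for the klt case of Conjecture C. Our standing hypothesis is:

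\begin{itemize}
\item[$(\mathrm R_n)$] Every projective variety over $k$ of dimension at most $n$, together with any proper closed subset, has a projective log resolution.
\end{itemize}

\begin{thm}[Main Theorem]\label{main}
Assume $(\mathrm R_n)$.
\begin{enumerate}
\item $\cAb_n$ holds if and only if $\cD_n$ and $\cC_{\leq n-1}$ hold.
\item $\cB_n$ holds if and only if $\cD_n$ and $\cCk_{\leq n-1}$ hold.
\item If $\cE_{\leq n}$ holds, then $\cB_n$ implies $\cAb_n$, so that all the conditions in {\rm(1)} and {\rm(2)} are equivalent.
\end{enumerate}
\end{thm}

The model for Theorem \ref{main} is the theorem of Fujino and Gongyo \cite[Theorem 1.1]{FG} that, over $\mathbb C$, the absolute forms of $\cA_n$, $\cB_n$ and $\cC_{\leq n-1}$ are equivalent. Over $\mathbb C$ these three statements have since been proved \cite{OpenAI}; see also \cite[Theorem 1.1]{HJL}. Their comparison is therefore now a problem in positive characteristic.

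The proof in \cite{FG} uses Hironaka's resolution, the results of \cite{BCHM}, and the ACC theorems of \cite{HMX}. The statements $(\mathrm R_n)$, D and E take the place of these inputs, and we do not prove them. Theorem \ref{main} also falls short of \cite{FG} in that it covers only pairs of log general type in the top dimension $n$ (see Remark \ref{limits}). This last restriction disappears when all dimensions are taken together.

\begin{cor}\label{cor1}
Assume $(\mathrm R_n)$ for all $n$. Then $\cA$, $\cAb$ and $\cC$ are equivalent. Under $\cE$, they are also equivalent to $\cB$ and to $\cCk$.
\end{cor}

In positive characteristic, the closest earlier result is Waldron's finite generation theorem for lc threefolds of log general type when $p>5$ \cite{W1,W2}. It builds on the threefold minimal model program of \cite{HX,Birkar}. Abundance for lc threefolds was recently proved for $p>42$ \cite{BWX}, and the semi-log canonical case is treated in \cite{Qin}. Theorem \ref{main} has no restriction on the dimension or on $p$. In low dimension it gives the following, without Conjecture E.

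\begin{cor}\label{cor2}
Suppose that $n=3$ and $p$ is arbitrary, or that $n=4$, $p>42$ and $(\mathrm R_4)$ holds. Then $\cAb_n$, $\cB_n$ and $\cD_n$ are equivalent. In particular, $\cD_n$ implies the existence of flips for projective lc pairs of dimension $n$.
\end{cor}

The characteristic zero arguments rely on vanishing theorems and on Hodge theory or complex integration. We follow their outline but replace those tools. The $\mathbb P^1$-bundle construction comes from \cite{Lazic} and \cite{FG}. Lemma \ref{stab} adapts Shokurov's special termination \cite{F2} to a sequence of ample models, so that no cone theorem is needed. Semi-ampleness is reduced to the boundary by Keel's theorem \cite{Keel}, as in \cite{W1}.

On the boundary we follow Fujino's method of admissible sections \cite{F1,FG2}. Grothendieck's connectedness theorem replaces that of Koll\'ar and Shokurov. A non-archimedean norm on pluricanonical forms, in the spirit of \cite{Temkin}, replaces integration.

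Throughout, varieties are projective over $k$ unless we localize, and boundaries have rational coefficients. We assume $(\mathrm R_n)$, and all pairs have dimension at most $n$. Our terminology follows \cite{Kollar}.

\section{Preliminaries}

We compare $\Q$-Cartier divisors on birational varieties by pulling them back to a common model, with compatible canonical divisors. We often use the negativity lemma: if $g$ is a birational morphism of normal varieties, $-D$ is $g$-nef and $g_*D\geq0$, then $D\geq0$. Finite generation is checked on Veronese subalgebras.

Each of $\cAb_n$, $\cB_n$, $\cD_n$ implies the same statement in lower dimension. To see this, replace $X\to U$ by $X\times\mathbb P^1\to U\times\mathbb P^1$.

\begin{say}[Pairs and adjunction]\label{adj}
We write $a(E,X,\Delta)$ for the \emph{log} discrepancy. An \emph{lc place} is a prime divisor over $X$ with log discrepancy $0$. If a pair is klt on an open set, then only finitely many divisors whose centers meet that set have log discrepancy less than $1$. Indeed, such divisors are toroidal on a log resolution.

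Let $(X,\Delta)$ be lc and let $S$ be the normalization of a component of $\lfloor\Delta\rfloor$. The residue map gives $(K_X+\Delta)|_S=K_S+\Delta_S$. The pair $(S,\Delta_S)$ is lc, and it is klt if $(X,\Delta)$ is plt. We need two consequences of the classification of excellent lc surface germs, valid in every characteristic (see \cite[2.31, 2.32, Sections 3.3 and 4.1]{Kollar} and \cite[Section 4]{Birkar}).
\begin{enumerate}
\item If the coefficients of $\Delta$ lie in a DCC set, then those of $\Delta_S$ lie in a DCC set depending only on the first.
\item In codimension one, $\lfloor\Delta\rfloor$ is regular or nodal. Over a node the different has coefficient one. At a node with two distinct geometric branches, the two double residues of a local generator of $\cO_X(m(K_X+\Delta))$ agree when $m$ is even and sufficiently divisible.
\end{enumerate}
\end{say}

\begin{say}[Positive parts and models]\label{models}
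Let $D$ be a $\Q$-Cartier divisor on a normal variety $X$ over $U$. A \emph{positive part} of $D$ is a divisor $P\leq D$ on a higher model which is semi-ample over $U$, and such that $mP$ and $mD$ have the same direct image on $U$ for all sufficiently divisible $m$. It is unique up to pull-back. It exists exactly when the section algebra of $D$ is finitely generated and non-zero in positive degree. We call $D-P$ the \emph{fixed part}.

A birational contraction $\phi\colon X\dashrightarrow Y$ over $U$ is a \emph{semi-ample model} of $D$ if $\phi_*D$ is $\Q$-Cartier and semi-ample over $U$, and $D\geq\phi_*D$. Then $\phi_*D$ is the positive part of $D$. For $D=K_X+\Delta$, we call $Y$ a \emph{good minimal model} if moreover every $\phi$-exceptional divisor appears in the fixed part. We do not require $Y$ to be $\Q$-factorial.

Suppose that $D$ is big over $U$ with positive part $P$ on $W$. The target of the contraction $W\to X'$ defined by $P$ is the \emph{ample model} of $D$. It is a semi-ample model. Indeed, if a prime divisor $E\subset W$ is not exceptional over $X'$, then $mP+E$ has more sections than $mP$ for large divisible $m$. So $E$ is neither exceptional over $X$ nor contained in the fixed part.

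We use the following observation several times.
\begin{itemize}
\item[$(*)$] Let $D_t$ depend affinely on a rational parameter $t\in[0,t_0]$ and be big over $U$ for $t>0$. Suppose that the positive parts $P_t$ exist and are affine in $t$. Then the ample model of $D_t$ is independent of $t\in(0,t_0)$, and it is a semi-ample model of $D_t$ for every $t\in[0,t_0]$.
\end{itemize}
In fact, for $0<t<t_0$ the divisor $P_t$ is a positive combination of the semi-ample divisors $P_0$ and $P_{t_0}$, so both descend to its ample model. The fixed parts of $D_0$ and $D_{t_0}$ are supported in that of $D_t$, so they are exceptional.
\end{say}

\begin{lem}\label{fixed}
Let $g\colon W\to Y$ be birational, with $W$ smooth and $Y$ normal. Let $F\geq0$ be $g$-exceptional and let $M$ be a $\Q$-divisor on $W$. For small $\varepsilon>0$, every effective $\Q$-divisor $D\equiv_YF+\varepsilon M$ contains $\Supp F$ in its support.
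\end{lem}

\begin{proof}
Write $M=g^*H-M'$ with $H$ Cartier and $M'\geq0$. The negativity lemma gives $D+\varepsilon M'-F\geq0$.
\end{proof}

\begin{lem}\label{linear}
Assume one of $\cC_d$, $\cCk_d$, $\cAb_d$, $\cB_d$, $\cD_d$ for log smooth pairs. Let $\Theta_t$ be a divisor on $V$ depending affinely on $t$. Suppose that $(V,\Theta_t)\to U$ satisfies the hypotheses of the chosen conjecture for all small rational $t\geq0$, and put $D_t=K_V+\Theta_t$. Then, for small rational $t\geq0$, the positive part of $D_t$ exists and is affine in $t$. If $D_0$ is nef over $U$, then it is semi-ample over $U$.
\end{lem}

\begin{proof}
On a log resolution $W\to V$, take as boundary the strict transform of $\Theta_t$ plus $c$ times the reduced exceptional divisor. Here $c=1$ in the lc cases, and $c<1$ is close to $1$ otherwise. For small $t$ the new pair satisfies the same hypotheses. Its log canonical divisor $D'_t$ exceeds $D_t$ by an effective exceptional divisor, so the two have the same positive part.

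By assumption $D'_0$ has a semi-ample model $Y_0$. Let $Y_0\to Z$ be the associated contraction over $U$. Repeating the first step, we may assume that $W\to Y_0$ is a morphism. Then $D'_0=P_0+N$, where $N\geq0$ is exceptional over $Y_0$, and $P_0$ is $\Q$-linearly equivalent to the pull-back of a divisor on $Z$ that is ample over $U$. We have $0\leq D_0-P_0\leq N$. If $D_0$ is nef over $U$, the negativity lemma gives $D_0=P_0$, which is the last assertion.

Fix a small rational $t>0$, and let $Y$ be a semi-ample model of $D'_t$ over $Z$. By Lemma \ref{fixed}, every effective divisor $\Q$-linearly equivalent to $D'_t$ over $Z$ contains $\Supp N$. Hence $W\dashrightarrow Y$ contracts $N$, and the transform of $D'_0$ on $Y$ is $P_0$. For small $\lambda\geq0$, the transform of
$$D'_{\lambda t}=(1-\lambda)D'_0+\lambda D'_t$$
is therefore semi-ample over $U$. It is at most $D'_{\lambda t}$, since this holds for $\lambda=0$ and $\lambda=1$. So it is the positive part, and it is affine in $\lambda$.
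\end{proof}

The next lemma is our substitute for dlt blow-ups.

\begin{lem}\label{extract}
Assume $\cD_d$. Let $(V,\Theta)$ be an lc pair of dimension $d$, and fix finitely many lc places. There is a crepant birational morphism $(Y,\Theta_Y)\to(V,\Theta)$ with the following properties. The divisor $T=\lfloor\Theta_Y\rfloor$ contains the given places and all exceptional divisors, $T$ is $\Q$-Cartier, and $(Y,\Theta_Y-T)$ is klt.
\end{lem}

\begin{proof}
Take a log resolution $W\to V$ on which the given places appear. Let $\Theta_W$ be the strict transform of $\Theta$ plus the reduced exceptional divisor, and put $T_W=\lfloor\Theta_W\rfloor$. Then $K_W+\Theta_W\sim_{\Q,V}F$, where $F\geq0$ is supported exactly on the exceptional divisors that are not lc places.

Let $A$ be ample on $W$ and take $0<\delta\ll\varepsilon\ll1$. For a general $A'\sim_\Q\varepsilon A+\delta T_W$, the pairs
$$(W,\Theta_W-(\delta+t)T_W+A')$$
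are klt for small $t\geq0$. By Lemma \ref{linear} and $(*)$, for small $t>0$ they have a common ample model $Y$ over $V$, on which the transform $T$ of $T_W$ is $\Q$-Cartier. This $Y$ is also a semi-ample model for $t=0$.

The log canonical divisors of these pairs are $\Q$-linearly equivalent over $V$ to $F+(\varepsilon A-tT_W)$. Lemma \ref{fixed}, applied at $t=0$, shows that $F$ is contracted. No other divisor is contracted, since $\varepsilon A-tT_W$ is ample. Thus $(Y,\Theta_Y)$ is crepant over $(V,\Theta)$. Finally, $\Theta_Y-T$ is smaller than a klt boundary on $Y$.
\end{proof}

\begin{say}[The $\mathbb P^1$-bundle]\label{bundle}
Let $(V,\Theta)$ be an lc pair of dimension $d\leq n-1$ over $U$, and put $L=K_V+\Theta$. Choose a very ample divisor $A$ with $L+A$ ample. Let
$$\pi\colon Y=\mathbb P_V(\cO_V\oplus\cO_V(A))\to V$$
have tautological divisor $\xi$ and negative section $V_0\sim\xi-\pi^*A$. Take general members $\Gamma_1,\dots,\Gamma_N\in|\xi|$ with $N>2(d+1)$. For rational $\delta\in[0,1)$ put
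$$\Delta_\delta=\pi^*\Theta+(1-\delta)V_0+\frac2N\sum_i\Gamma_i.$$
Then
\begin{equation}\label{eq-bundle}
K_Y+\Delta_\delta\sim_\Q\pi^*(L+\delta A)+(1-\delta)\xi.
\end{equation}
This divisor is ample for $\delta$ close to $1$, and hence big for every $\delta$.

Each $\Gamma_i$ is a section disjoint from $V_0$. So $(Y,\pi^*\Theta+V_0+\Gamma_i)$ is, locally on $V$, the product of $(V,\Theta)$ and $(\mathbb P^1,0+\infty)$. At most $d+1$ of the $\Gamma_i$ pass through any point. By convexity, $(Y,\Delta_\delta)$ is lc. If $(V,\Theta)$ is klt, then $(Y,\Delta_0)$ is plt with $\lfloor\Delta_0\rfloor=V_0$, and $(Y,\Delta_\delta)$ is klt for $\delta>0$.
\end{say}

\begin{lem}\label{cone}
In \ref{bundle}, suppose that $R(Y/U,\Delta_\delta)$ is finitely generated. Let $\tau$ be the least $t\geq\delta$ such that $L+tA$ is pseudo-effective over $U$.
\begin{enumerate}
\item The number $\tau$ is rational. For rational $t\geq\tau$ close to $\tau$, the positive part of $L+tA$ exists and is affine in $t$.
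\item If $\delta=\tau=0$, then $(V,\Theta)$ has a good minimal model over $U$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over each member of a finite affine cover of $U$. By \eqref{eq-bundle}, a Veronese subalgebra is
$$\bigoplus_m\ \bigoplus_{\delta m\leq j\leq m}H^0(V,mL+jA).$$
Choose finitely many bihomogeneous generators $x_a$ over the degree zero part, of degrees $(m_a,j_a)$. Since $L+tA$ is big for $t>\tau$, the least slope $j_a/m_a$ equals $\tau$.

The algebra of each rational slope $t\in[\tau,1]$ is finitely generated and non-zero in positive degree, so $L+tA$ has a positive part. For a divisorial valuation $v$, the coefficient of $v$ in the fixed part is the value at $t$ of the lower convex envelope of the points $(j_a/m_a,v(x_a)/m_a)$. This is affine between the two smallest slopes, for every $v$. This proves (1).

In (2), the observation $(*)$ shows that the ample model of $L+tA$, for small $t>0$, is a semi-ample model of $L$. If a prime divisor on $V$ is not in the fixed part of $L$, then a multiple of $L+tA$ defines an embedding at its generic point. So that divisor is not contracted.
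\end{proof}

\section{Proof of Main Theorem}

The theorem follows from five lemmas. The first is proved in the Appendix. We write $T^\nu$ for the normalization of $T$.

\begin{lem}\label{glue}
Assume $\cD_n$ and $\cCk_{\leq n-1}$. Let $(X,\Delta)$ be an lc pair of dimension $n$ over $U$. Let $T\subset\lfloor\Delta\rfloor$ be the support of an effective $\Q$-Cartier divisor. If $(K_X+\Delta)|_{T^\nu}$ is semi-ample over $U$, then so is $(K_X+\Delta)|_T$.
\end{lem}

\begin{lem}\label{stab}
Assume $\cD_n$ and $\cCk_{\leq n-1}$. Let $(X,\Delta)$ be an lc pair of dimension $n$ with $L=K_X+\Delta$ big over $U$. Let $G\geq0$ be a $\Q$-Cartier divisor supported in $\lfloor\Delta\rfloor$. Let $s_1>s_2>\cdots$ be rational numbers tending to $0$ such that $L-s_iG$ has an ample model $X_i$ over $U$. Write $\Delta_i$, $L_i$, $G_i$ for the transforms on $X_i$. Suppose that every $G_i$ is $\Q$-Cartier, that every $(X_i,\Delta_i)$ is lc, and that one of the following holds.
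\begin{enumerate}
\item[(a)] $\cC_{\leq n-1}$ holds for log smooth pairs.
\item[(b)] Every $(X_i,\Delta_i)$ is plt.
\item[(c)] $\cAb_{n-1}$ and $\cC_{\leq n-2}$ hold, and $L\sim_{\Q,U}A+B$, where $A$ is ample and $B\geq0$ contains no component of $G$.
\end{enumerate}
Then $R(X/U,\Delta)$ is finitely generated.
\end{lem}

\begin{lem}\label{down}
$\cAb_n$ implies $\cD_n$ and $\cC_{\leq n-1}$. Likewise, $\cB_n$ implies $\cD_n$ and $\cCk_{\leq n-1}$.
\end{lem}

\begin{lem}\label{up}
Assume $\cD_n$ and $\cCk_{\leq n-1}$. Then $\cB_n$ holds. If moreover $\cC_{\leq n-1}$ holds for log smooth pairs, then $\cAb_n$ holds.
\end{lem}

\begin{lem}\label{acc}
$\cB_n$ and $\cE_{\leq n}$ imply $\cAb_n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{stab}]
Write $L$, over $U$, as an ample divisor plus an effective divisor. For large $i$, only components of that effective divisor can be contracted by $X\dashrightarrow X_i$. Passing to a subsequence, we may assume that the $X_i$ are isomorphic in codimension one. We show that they are eventually isomorphic.

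\medskip
\noindent\emph{Step 1: comparison of two models.}
For $i<j$, let $\alpha$ and $\beta$ be the projections from the normalized graph of $X_i\dashrightarrow X_j$. Put
$$E=\alpha^*L_i-\beta^*L_j,\qquad F=\alpha^*G_i-\beta^*G_j.$$
Both divisors are exceptional for both projections. For $s$ near $s_j$, the divisor $sF-E$ is $\alpha$-ample. For $s$ near $s_i$, the divisor $E-sF$ is $\beta$-ample. By the negativity lemma,
$$s'F\leq E\leq s''F\qquad\text{for some } s_j<s'<s''<s_i.$$
So $F$, $E$, $s_iF-E$, and $E-sF$ for $s$ near $s_j$ are all effective, with the same support. By relative ampleness this support contains every curve contracted by $\alpha$ or $\beta$. Hence
$$\Supp E=\Exc(\alpha)=\Exc(\beta).$$
Let $\Sigma_{ij}\subset X_i$ and $\Sigma_{ji}\subset X_j$ be its images. Their complements are isomorphic, and $\Supp E$ is the full preimage of each.

The negativity lemma for $\beta$, applied to
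$$(s_i-s_j)\alpha^*G_i-(E-s_jF)=\beta^*(L_j-s_jG_j)-\alpha^*(L_i-s_iG_i),$$
shows that this divisor is effective. Therefore
\begin{equation}\label{eq-inG}
\Sigma_{ij}\subset\Supp G_i.
\end{equation}

\medskip
\noindent\emph{Step 2: adjunction.}
Fix a component of $G_1$. Let $S_i$ be the normalization of its transform on $X_i$, and write $L_i|_{S_i}=K_{S_i}+\Theta_i$. We also write $\Sigma_{ij}$ for the preimage of this set in $S_i$.

Passing from $(S_i,\Theta_i)$ to $(S_j,\Theta_j)$ strictly increases the log discrepancy of each divisor with center in $\Sigma_{ij}$, and changes no other. So the lc centers on $S_j$ are the transforms of those lc centers on $S_i$ that are not contained in $\Sigma_{ij}$. After dropping finitely many terms, their number is constant. Then no lc center is contained in any $\Sigma_{ij}$.

Let $Q$ be an lc center of $(S_1,\Theta_1)$, or $S_1$ itself, and let $Q_i\subset S_i$ be its transform. We claim that, after dropping finitely many terms,
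\begin{equation}\label{eq-claim}
\Sigma_{ij}\cap Q_i=\emptyset\qquad\text{for all } i<j.
\end{equation}
By induction on $\dim Q$, we may assume this for all lc centers properly contained in $Q$. Let $Q^-\subset S_1$ be their union.

On a log resolution of $(S_1,\Theta_1)$, consider the strata of the coefficient one part of the crepant sub-boundary, counting the resolution itself as a stratum. Let $V$ be minimal among the strata that map onto $Q$. It is a component of an intersection $D_1\cap\dots\cap D_c$ of lc places.

Fix $j$. Extract $D_1$ over $S_j$ by Lemma \ref{extract} and apply adjunction to its normalization. On the resulting pair, extract the lc place given by the component of $D_1\cap D_2$ containing $V$, and continue in this way. These divisors are lc places because $S_1\dashrightarrow S_j$ is an isomorphism of pairs at the generic point of $Q$. We obtain an lc pair $(V_j,B_j)$, birational to $V$, and a surjection $V_j\to Q_j$, with
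$$K_{V_j}+B_j=L_j|_{V_j}.$$
If $Q=S_1$, then $V_j=S_j$. Otherwise $\dim V_j\leq n-2$.

By \ref{adj}(1), the coefficients of all the $B_j$ lie in one DCC set. By the minimality of $V$, the pair $(V_1,B_1)$ is klt over $Q\setminus Q^-$. On a common model of $V_i$ and $V_j$, the difference
$$(K_{V_i}+B_i)-(K_{V_j}+B_j)$$
is the pull-back of $E$. It is effective, and its support is the preimage of $\Sigma_{ij}$.

\medskip
\noindent\emph{Step 3: this difference is eventually exceptional over $V_j$.}
For a divisorial valuation $w$ of $k(V)$, the numbers $a_j(w)=a(w,V_j,B_j)$ are non-decreasing in $j$. Let $\mathcal W$ be the set of $w$ with $a_1(w)<1$ whose center on $Q$ is not contained in $Q^-$. This set is finite.

If $w\in\mathcal W$ is a divisor on $V_j$ for infinitely many $j$, then $a_j(w)$ is eventually constant, by the DCC. So we can fix $i$ such that, for each $w\in\mathcal W$, either $a_j(w)$ is constant for $j\geq i$, or $w$ is not a divisor on any $V_j$ with $j\geq i$.

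Let $j>i$, and suppose that a divisor $w$ on $V_j$ has $a_i(w)<a_j(w)$. Then $a_1(w)<a_j(w)\leq1$. The center of $w$ on $Q$ lies in $\Sigma_{1j}$, which is disjoint from $Q^-$. So $w\in\mathcal W$, contrary to the choice of $i$. Hence the pull-back of $E$ is exceptional over $V_j$ for all $j>i$.

\medskip
\noindent\emph{Step 4: proof of \eqref{eq-claim}.}
We restrict all the $G_j$ to $V_j$ by means of one local equation at the generic point of the image of $Q$. For rational $s$ near $s_j$, the pull-back of $E-sF$ is effective and exceptional over $V_j$, by Steps 1 and 3. Thus
\begin{equation}\label{eq-pos}
(L_j-sG_j)|_{V_j}\ \text{ is the positive part of }\ (L_i-sG_i)|_{V_i}.
\end{equation}
In particular, $(L_i-sG_i)|_{V_i}$ is pseudo-effective over $U$ for all $s\in[0,s_i]$.

The divisor $(L_i-s_iG_i)|_{V_i}$ is semi-ample over $U$. So it is $\Q$-linearly equivalent over $U$ to some $C\geq0$ containing no lc center of $(V_i,B_i)$. The pair $(V_i,B_i+tC)$ is lc for small $t\geq 0$, and
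$$(L_i-sG_i)|_{V_i}\sim_{\Q,U}\Bigl(1-\frac s{s_i}\Bigr)(K_{V_i}+B_i)+\frac s{s_i}C.$$

Lemma \ref{linear} applies to the family $(V_i,B_i+tC)$. This is clear in case (a). In case (b) we have $V_i=S_i$ and the family is klt. In case (c), either $\dim V_i\leq n-2$, or $V_i=S_i$. In the second situation $L_i|_{S_i}$ is big over $U$, because the sections coming from $A+B$ define an embedding at the generic point of the chosen component.

It follows that the positive part of $(L_i-sG_i)|_{V_i}$ is affine in $s$ near $0$. Since \eqref{eq-pos} holds on an interval of values of $s$, the constant term $L_j|_{V_j}$ is independent of $j$ for large $j$. By the end of Step 2, this means that $\Sigma_{jl}\cap Q_j=\emptyset$ for $l>j\gg0$. This proves \eqref{eq-claim}.

\medskip
\noindent\emph{Step 5: semi-ampleness.}
Apply \eqref{eq-claim} with $Q=S_1$ to every component of $G_1$. By \eqref{eq-inG}, the sets $\Sigma_{ij}$ are eventually empty. So the $X_i$ are eventually one variety $X'$, on which we denote the transforms by $L'$ and $G'$. Letting $i\to\infty$ shows that $L'$ is nef over $U$ and that $L\geq L'$. It remains to prove that $L'$ is semi-ample over $U$.

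Put $T=\Supp G'$. As in Step 4, Lemma \ref{linear} applies to each component of $T^\nu$. Hence the nef divisor $L'|_{T^\nu}$ is semi-ample over $U$. By Lemma \ref{glue}, so is $L'|_T$.

Let $H$ be the pull-back of a sufficiently ample divisor on $U$. Then $(L'+H)|_T$ is semi-ample, and $L'+H-sG'$ is ample for some $s>0$. So $L'+H$ is nef, and it is big on every subvariety not contained in $T$. Keel's theorem \cite[Theorem 0.2]{Keel} says that a nef line bundle on a projective scheme in positive characteristic is semi-ample if it is semi-ample on the reduced union of the subvarieties on which it is not big. Thus $L'+H$ is semi-ample.
\end{proof}

\begin{proof}[Proof of Lemma \ref{down}]
Clearly $\cAb_n$ implies $\cD_n$. The statement $\cD_1$ is elementary. For $n\geq2$, blow up a general point of a klt pair and add the exceptional divisor to the boundary with coefficient one. This gives a plt pair with the same log canonical ring, so $\cB_n$ implies $\cD_n$. The remaining assertions follow from \ref{bundle} and Lemma \ref{cone}(2).
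\end{proof}

\begin{proof}[Proof of Lemma \ref{up}]
Let $(X,\Delta)$ be as in $\cB_n$ or $\cAb_n$, and put $L=K_X+\Delta$. By bigness there is an effective $D\sim_{\Q,U}L$ whose support contains all lc centers. Pass to a log resolution, take the effective part of the crepant sub-boundary as the new boundary, and add the resulting exceptional divisor to the pull-back of $D$. This preserves the ring and the hypotheses on the pair. So we may assume that $X$ is smooth, that $\Supp(\Delta+D)$ has simple normal crossings, and that $\lfloor\Delta\rfloor\subset\Supp D$.

Write $D=G+C$, where $\Supp G=\lfloor\Delta\rfloor$ and $C\geq0$ has no component in $\lfloor\Delta\rfloor$. For small rational $s>0$ and $t=s/(1-s)$, we have
$$L-sG\sim_{\Q,U}(1-s)(L+tC).$$
This divisor is big over $U$. The pair $(X,\Delta-sG)$ is klt, and $(X,\Delta+tC)$ is lc with the same lc places as $(X,\Delta)$.

Apply Lemma \ref{linear}, with $\cD_n$, and $(*)$ near arbitrarily small values of $s$. We obtain a sequence $s_i$ decreasing to $0$ and ample models $X_i$ of $L-s_iG$ on which $G_i$ is $\Q$-Cartier. Then $L_i$ and $C_i$ are $\Q$-Cartier too. Since $X_i$ is also the ample model of $L+t_iC$, every divisor $E$ over $X$ satisfies
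$$a(E,X_i,\Delta_i)\geq a(E,X_i,\Delta_i+t_iC_i)\geq a(E,X,\Delta+t_iC).$$
So $(X_i,\Delta_i)$ is lc. For $\cAb_n$ we conclude by Lemma \ref{stab}(a).

For $\cB_n$, the only possible lc place of $(X_i,\Delta_i)$ is $\lfloor\Delta\rfloor$. If it is contracted, then $G_i=0$ and $(X_i,\Delta_i)$ is klt. In either case $(X_i,\Delta_i)$ is plt, and Lemma \ref{stab}(b) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{acc}]
The case $n=1$ is elementary, so by induction we may assume $\cAb_{n-1}$. Lemma \ref{down} then gives $\cC_{\leq n-2}$, $\cD_n$ and $\cCk_{\leq n-1}$. By Lemma \ref{up}, it is enough to prove $\cC_{n-1}$ for a log smooth pair $(V,\Theta)$. By Lemma \ref{cone}(2), it is enough to prove finite generation for the pair $(Y,\Delta)$ of \ref{bundle} with $\delta=0$.

Put $G=\pi^*\lfloor\Theta\rfloor$. For small $s>0$, the pair $(Y,\Delta-sG)$ satisfies the hypotheses of $\cB_n$. Lemma \ref{linear} and $(*)$ give a sequence $s_i$ decreasing to $0$ and ample models $X_i$ of $K_Y+\Delta-s_iG$ on which $G_i$ is $\Q$-Cartier.

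The pairs $(X_i,\Delta_i-s_iG_i)$ are lc. So the log canonical threshold of the reduced divisor $G_i$ with respect to $(X_i,\Delta_i-G_i)$ is at least $1-s_i$. By $\cE_n$, the pair $(X_i,\Delta_i)$ is lc for large $i$.

By \eqref{eq-bundle}, the divisor $K_Y+\Delta$ is the sum of an ample divisor and a positive multiple of $V_0$, and $V_0$ is not a component of $G$. Lemma \ref{stab}(c) now gives the finite generation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Lemmas \ref{down} and \ref{up}. Part (3) is Lemma \ref{acc}, together with the obvious implication from $\cAb_n$ to $\cB_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Clearly $\cC$ implies $\cA$, which implies $\cAb$, and $\cCk$ implies $\cD$. The other implications follow from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The hypothesis $(\mathrm R_3)$ holds by \cite{CP}, and $\cC_{\leq2}$ holds by \cite{Tanaka1}. By Theorem \ref{main}(1), it remains to check $\cC_3$ for $p>42$.

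An lc threefold pair whose log canonical divisor is pseudo-effective over $U$ has a minimal model $(X,\Delta)$ over $U$, obtained by a minimal model program \cite{HNT}. Let $H$ be the pull-back of a very ample divisor on $U$. Each $(K_X+\Delta)$-negative extremal ray is spanned by a curve of $(K_X+\Delta)$-degree at least $-6$ \cite{W2}. Hence $K_X+\Delta+7H$ is nef. By \cite{Tanaka2}, there is an effective $H'\sim_\Q7H$ with $(X,\Delta+H')$ lc. The abundance theorem for projective lc threefolds in characteristic $p>42$ \cite{BWX} shows that $K_X+\Delta+H'$ is semi-ample. So $K_X+\Delta$ is semi-ample over $U$.

For the last assertion, the flip of a flipping contraction $X\to U$ is $\Proj_UR(X/U,\Delta)$.
\end{proof}

\begin{rem}\label{limits}
We have not shown that $\cAb_n$ implies $\cA_n$. Over $\mathbb C$ one applies $\cC_{\leq n-1}$ to a general fiber of the Iitaka fibration. In positive characteristic that fiber need not be normal, so the conjectures over $k$ do not apply to it. Nor have we removed Conjecture E from Theorem \ref{main}(3). It is used only to see that the pairs $(X_i,\Delta_i)$ in the proof of Lemma \ref{acc} are lc.
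\end{rem}

\section{Appendix}

This section proves Lemma \ref{glue}. We assume $\cD_n$ and $\cCk_{\leq n-1}$, and we fix a very ample divisor $H$ on $U$. Its pull-backs are also denoted by $H$.

\begin{say}[Sections and relations]
Let $(V,\Theta)$ be a finite disjoint union of lc pairs of the same dimension over $U$. A \emph{section} on $V$ is a global section of $m(K_V+\Theta+H)$, where $m>0$ is even and sufficiently divisible. On each component it is a rational pluricanonical form with values in $mH$. It has a residue along every lc place. We write $s|_P$ for the restriction of $s$ to a component $P$, or for its residue along an lc place $P$.

A \emph{relation} is a birational map $h\colon P\dashrightarrow Q$ over $U$, where $P$ and $Q$ are either two components or two lc places, possibly equal. We require $h$ to be crepant, for the log canonical divisors obtained by adjunction in the case of lc places. A section $s$ \emph{satisfies} the relation if $h^*(s|_Q)=s|_P$.

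We call $(V,\Theta)$ \emph{polarized} if $K_V+\Theta+H$ is $\Q$-linearly equivalent to the pull-back of an ample divisor under a contraction $V\to Z$ over $U$. Sections on $V$ are then the same as sections of the corresponding line bundles on $Z$.
\end{say}

\begin{lem}\label{descent}
Let $P\to Q$ be a surjective morphism of reduced projective schemes, and let $\mathcal M$ be a line bundle on $Q$. If a section of its pull-back is constant on every closed fiber, then a power of that section comes from $Q$.
\end{lem}

\begin{proof}
The section maps $P$ to the total space of $\mathcal M$. Its image is finite over $Q$ and bijective on closed points, so it is universally homeomorphic to $Q$. A power of the Frobenius morphism factors through this homeomorphism (cf.~\cite[Lemma 1.4]{Keel}).
\end{proof}

\begin{lem}\label{nodes}
Let $(Y,\Theta)$ be lc, and let $T\subset\lfloor\Theta\rfloor$ be the support of an effective $\Q$-Cartier divisor. There are finitely many relations on $T^\nu$ such that every section satisfying them is constant on the fibers of $T^\nu\to T$.
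\end{lem}

\begin{proof}
Let $d=\dim Y$; we may assume $d\geq2$. By \ref{adj}(2), the non-diagonal components of $T^\nu\times_TT^\nu$ of dimension at least $d-2$ are the graphs of the identifications of branches at the nodes in codimension one. These identifications are relations between lc places of $T^\nu$. A section satisfies them exactly when its two pull-backs agree on those reduced components.

Let $y\in T$ be a closed point. The points of $T^\nu$ over $y$ correspond to the formal branches of $T$ at $y$. The ring $\widehat\cO_{Y,y}$ is a complete local domain of dimension $d$, in which $T$ is defined set-theoretically by one equation. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, any two branches are joined by a chain of branches whose consecutive intersections have dimension at least $d-2$. Two consecutive distinct branches give a point on one of the components above. So the section has the same value at all points over $y$.
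\end{proof}

\begin{lem}\label{finite}
Let $(V,\Theta)$ be an irreducible lc pair over $U$. A finitely generated group of crepant birational self-maps over $U$ acts on $H^0(V,m(K_V+\Theta+H))$ through a finite group.
\end{lem}

\begin{proof}
A finitely generated torsion subgroup of $\mathrm{GL}_N(k)$ is finite, and unipotent matrices over $k$ have finite order. So it suffices to prove the following: if $h^*s=\lambda s$ with $s\neq0$, then $\lambda$ is algebraic over $\mathbb F_p$. Suppose not, and choose a non-archimedean absolute value on $k$ with $|\lambda|\neq1$.

Let $e_0,\dots,e_r$ be sections generating $\cO_U(H)$, with $e_0$ non-zero on $V$. Write $s=\omega\otimes e_0^m$. The functions $u_i=e_i/e_0$ are $h$-invariant, and $h^*\omega=\lambda\omega$. Let $d=\dim V$. For an absolute value $x$ on $k(V)$ extending that of $k$, let $|\omega|_x$ be the infimum of $|\varphi|_x$ over all expressions
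$$\omega=\varphi\,\theta^m,\qquad\theta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d},\qquad t_i\in k(V)^*.$$
Put
$$\|\omega\|=\sup_x\frac{|\omega|_x}{\max_i|u_i|_x^m}.$$
This depends only on the function field and the $u_i$. Hence $\|\omega\|=\|h^*\omega\|=|\lambda|\,\|\omega\|$. We reach a contradiction by showing $0<\|\omega\|<\infty$.

On a log resolution $W$, the form $s$ is a section of $m(K_W+D+H)$ for a reduced simple normal crossing divisor $D$. Choose sections $g_a$ of one ample line bundle such that the sets $W_a=\{g_a\neq0\}$ cover $W$, and such that $K_W+D+H$ has a generator $\theta_a\otimes e_{i(a)}$ on $W_a$, with $\theta_a$ of the above form. Then $\omega=\varphi_au_{i(a)}^m\theta_a^m$ with $\varphi_a$ regular on $W_a$.

The $g_a$ define a finite morphism to projective space, so $\varphi_a$ satisfies a monic equation over the ring generated by $k$ and the $g_b/g_a$. Given $x$, choose $a$ with $|g_b/g_a|_x\leq1$ for all $b$. The equation bounds $|\varphi_a|_x$ independently of $x$. Thus $\|\omega\|<\infty$.

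For the lower bound, take local parameters $z_1,\dots,z_d$ at a smooth closed point of $V$. By the implicit function theorem over the completion of $k$, the coordinate ring of an affine neighborhood embeds into the ring of power series in the $z_i$ that converge on a small closed polydisc. The Gauss norm gives an absolute value $x$ with $|z_i\,\partial t/\partial z_i|_x\leq|t|_x$ for all $t\in k(V)$. Put $\theta_z=\bigwedge_i dz_i/z_i$. Every $\theta$ as above then satisfies $|\theta/\theta_z|_x\leq1$. Hence $|\omega|_x=|\omega/\theta_z^m|_x>0$.
\end{proof}

\begin{lem}\label{extend}
Let $(V,\Theta)\to Z$ be irreducible and polarized, of dimension $d$ with $1\leq d\leq n-1$. Fix finitely many lc places. There are an lc pair $(Y,\Theta_Y)$, crepant birational to $(V,\Theta)$ over $Z$, and finitely many relations on the normalization of $T_Y=\lfloor\Theta_Y\rfloor$, with the following properties.
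\begin{enumerate}
\item The given places are components of $T_Y$.
\item If a section on $T_Y^\nu$ satisfies the relations, then a power of it comes from the reduced image of $T_Y$ in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{extract}, we may assume that $\Theta=T+B$, where $T=\lfloor\Theta\rfloor$ is $\Q$-Cartier and $(V,B)$ is klt. We may also assume $T\neq0$. Note that $K_V+B\sim_{\Q,Z}-T$.

Choose a very ample $A$ with $K_V+B+A$ ample. Let $\tau$ be the least $t\geq0$ such that $K_V+B+tA$ is pseudo-effective over $Z$. Then $\tau$ is rational, and the positive parts over $Z$ are affine for $t\geq\tau$ close to $\tau$. If $\tau=0$, this is Lemma \ref{linear} with $\cCk_d$. If $\tau>0$, it is Lemma \ref{cone}(1) with $0<\delta<\tau$, which applies by $\cD_{d+1}$.

Let $V'$ be the ample model over $Z$ given by $(*)$, and denote transforms by primes. The pair $(V',T'+B')$ is crepant to $(V,\Theta)$, because $K_V+\Theta$ comes from $Z$. The divisors $T'$ and $A'$ are $\Q$-Cartier. Given an lc place $E$, choose $A$ effective in its linear system and not containing the center of $E$. Then
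$$a(E,V',B')\geq a(E,V',B'+\tau A')\geq a(E,V,B+\tau A)>0.$$
So every lc center on $V'$ lies in $T'$.

Let $Y\to V'$ extract the given places as in Lemma \ref{extract}. Then $T_Y$ is the full preimage of $T'$, and $T_Y\to T'$ has connected fibers. We impose the relations of Lemma \ref{nodes} on $T_Y^\nu$. Let $s$ be a section satisfying them. On each fiber of $T_Y\to Z$, it defines a function with finitely many values and closed level sets. So $s$ has a well-defined value at each closed point of $T'$, and this value is locally constant on the fibers of $T'\to Z$.

Suppose that $\tau=0$. Then $-T'$ is nef over $Z$. Hence $T'$ is a union of fibers of $V'\to Z$, and these fibers are connected. Lemma \ref{descent} gives (2).

Suppose that $\tau>0$. The divisor $K_{V'}+B'+\tau A'$ defines a contraction $\psi\colon V'\to W$ over $Z$ with $\dim W<d$. The divisor $T'\sim_{\Q,W}\tau A'$ is $\psi$-ample. We first arrange that $s$ is constant on the general fibers of $T'\to W$.

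The general fibers of $\psi$ are irreducible. If they have dimension at least two, then their intersections with $T'$ are connected, and there is nothing to do. Otherwise the generic fiber $\Gamma$ is a regular curve with $\deg K_\Gamma\geq-2$, so $\deg T'|_\Gamma\leq2$. Only the case of two distinct geometric points needs attention. Then $B'|_\Gamma=0$, and $\Gamma$ is a geometrically irreducible conic that is smooth at those points, so it is smooth. The residues of $dz/z$ at $0$ and $\infty$ are opposite. Therefore exchanging the two points is a relation on the horizontal components of $T_Y^\nu$, and satisfying it means having equal values at the two points. We impose this relation as well.

By Lemma \ref{descent}, applied over an open subset, a power $s^q$ agrees on the horizontal components with the pull-back of a rational section $s_W$ on $W$. This section is regular, because $W$ is normal and a horizontal component maps onto $W$. It then comes from $Z$. It remains to show that $s^q=\psi^*s_W$ on the vertical components too. For this it suffices that every connected component of every fiber of $T'\to W$ meets the horizontal part of $T'$.

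Suppose this fails over $w\in W$. After replacing $W$ by an affine \'etale neighborhood of $w$, the divisor $T'$ has a non-empty open and closed part $T''$ that is vertical. This $T''$ is $\Q$-Cartier and positive on the $\psi$-contracted curves that it contains. Take a non-zero function $u$ on $W$ vanishing on $\psi(T'')$, and let $\mu$ be minimal with $\mu\operatorname{div}(\psi^*u)\geq T''$. Equality holds along some component of $T''$. Through a general point of that component there is a $\psi$-contracted curve $C$ lying in it. Then
$$0\leq(\mu\operatorname{div}(\psi^*u)-T'')\cdot C=-T''\cdot C<0,$$
a contradiction.
\end{proof}

\begin{thm}\label{sections}
Let $(V,\Theta)\to Z$ be polarized of dimension $d\leq n-1$. Given finitely many relations and finitely many closed points of $Z$, there is a section that satisfies the relations and vanishes at none of the points.
\end{thm}

\begin{proof}
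We use induction on $d$. For $d=0$, pull back a section of $mH$ that vanishes at no point of the image of $V$ in $U$.

Let $d\geq1$. Keep one component in each class of components joined by relations, and identify the others with it by compositions of the given maps and their inverses. Transport all relations and points to the components kept. We may thus assume that every relation between components is a self-map.

On each component $V_a$ these self-maps generate a group. By Lemma \ref{finite}, it acts on a Veronese subring of the section ring through a finite group $\Gamma_a$. Choose a birational map representing each element of $\Gamma_a$. Enlarge the finite set of points so that it is stable under these groups.

Let $\mathcal E$ be the set of lc places occurring in the given relations. Apply Lemma \ref{extend} to each $V_a$, with the places $E$ and $\gamma(E)$, where $E\in\mathcal E$ lies over $V_a$ and $\gamma$ is a chosen representative. The disjoint union $T^\nu$ of the resulting normalized boundaries is polarized of dimension $d-1$. On it we impose:
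\begin{itemize}
\item the relations of Lemma \ref{extend};
\item the given relations between lc places, which are now relations between components;
\item the induced maps $E\dashrightarrow\gamma(E)$.
\end{itemize}
For each given point in the image of $T^\nu$, choose a point of $T^\nu$ over it. By induction there is a section $s$ on $T^\nu$ that satisfies these relations and is non-zero at the chosen points.

By Lemma \ref{extend}, a power of $s$ comes from the image of $T^\nu$ in $Z$. By Serre vanishing, after replacing $s$ by a further power, it extends to a section $\widetilde s$ on $Z$ that is non-zero at all the given points. Let $N$ be a common multiple of the orders $|\Gamma_a|$, and on $V_a$ put
$$\sigma=\prod_{\gamma\in\Gamma_a}(\gamma^*\widetilde s)^{N/|\Gamma_a|}.$$
This section satisfies the relations between components and is non-zero at the given points. For $E\in\mathcal E$ we have
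$$(\gamma^*\widetilde s)|_E=\gamma^*(s|_{\gamma(E)})=s|_E.$$
Hence $\sigma|_E=(s|_E)^N$, and $\sigma$ also satisfies the relations between lc places.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
For sufficiently ample $H$, the pair induced on $T^\nu$ is polarized. Let $y\in T$ be a closed point. By Theorem \ref{sections}, some section on $T^\nu$ satisfies the relations of Lemma \ref{nodes} and is non-zero at a point over $y$. By Lemma \ref{descent}, a power of it comes from $T$. So $(K_X+\Delta+H)|_T$ has empty stable base locus, and $(K_X+\Delta)|_T$ is semi-ample over $U$.
\end{proof}

\end{document}
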